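# Shifted and Incommensurate Vortex Lattices at the B–C Transition of UPt₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** The London theory of neutron diffraction from the B phase of UPt₃ assumes that the two components of the order parameter are locked in phase. I solve the same Ginzburg–Landau model at the B–C transition without this assumption, for a small mismatch of the stiffness constants. The second component enters locked only if $\beta_2/\beta_1>1/2$. It is shifted by half a period for $1/7\le\beta_2/\beta_1<0.383$, and is incommensurate from there up to and including the weak-coupling value $1/2$. The kinks in the opening angle and the Bragg intensities are calculated for all three structures. For $\beta_2/\beta_1<0.40$ the kink in the angle has the observed sign, opposite to the London prediction. The incommensurate state gives satellite peaks.

---

Superconducting UPt₃ has three vortex phases. In the usual explanation the order parameter has two components. One survives in the high-field C phase, and both are present in the low-field B phase [1]. Neutron diffraction detects the boundary $H^*$ between these phases. For a field in the basal plane, the opening angle $\alpha_L$ of the reciprocal lattice varies with field below $H^*$ and is nearly constant above it [2,3].

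Joynt [4] explained this by a London theory in which the relative phase of the components is fixed at $\pi/2$. With $w=\langle|\eta_y|^2\rangle/\langle|\eta_x|^2\rangle$, his result is

$$\tan^2\alpha_L\propto\frac{K_x+wK_y}{(1+w)K_z}.\tag{1}$$

He left two problems open. The critical fields require $K_y>K_x$, and Eq. (1) then makes $\alpha_L$ rise as the field is lowered through $H^*$, whereas it is seen to fall. Also, the diffraction from a B phase with displaced vortex cores was not calculated.

Earlier work near $H_{c2}$ treated the growth of the second component in the lattice of the first, and recognized that the two lattices can be displaced [5–7]. I use that formulation. The symmetry analysis of Ref. [7] singles out the symmetric points of the Brillouin zone. Displaced lattices are also known in binary condensates, where the Mueller–Ho phase diagram has now been proved, and in triplet superconductors [8,9]. The recent studies in Refs. [8,9] omit the phase-locking term that controls the present problem.

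In this Letter I minimize over the whole zone and over the orientation of the lattice, and then calculate the diffraction pattern just below $H^*$. To my knowledge the incommensurate window, the reversal of the kink and the intensity formulas are new. Every numerical constant below comes from the first few terms of a stated Gaussian sum.

The intensity at wave vector $\vec Q$ is proportional to $|h(\vec Q)|^2$, where $h$ is the local field. Take $\vec H$ along $y$ and write $u=\eta_x$, $v=\eta_y$. The free energy density of Ref. [4] is

$$\begin{aligned}f={}&-a(|u|^2+|v|^2)+b(|u|^4+|v|^4)+2\beta_1|u|^2|v|^2+\beta_2(u^2\bar v^2+\bar u^2v^2)\\&+K_x|D_xu|^2+K_y|D_xv|^2+K_z(|D_zu|^2+|D_zv|^2),\end{aligned}\tag{2}$$

with $a,\beta_1,\beta_2>0$ and $b=\beta_1+\beta_2$. I work in the extreme type-II limit and define

$$r=\beta_2/\beta_1,\qquad \Delta=\tfrac12\ln(K_y/K_x).$$

Weak coupling gives $r=1/2$. Specific-heat estimates lie roughly between 0.2 and 0.5 [10].

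I first locate the transition. In the C phase $v=0$. Let $N=\langle|u|^2\rangle$ and $M=\langle|u|^4\rangle$. The Ginzburg–Landau equation shows that the gradient energy is $E_g=aN-2bM$ and the total energy is $-bM$. Stationarity under stretching of the cell divides $E_g$ equally between $x$ and $z$. The trial function $v=i\epsilon u$ therefore changes the energy by

$$\epsilon^2\left(\tfrac12\delta\,E_g-4\beta_2M\right),\qquad \delta=K_y/K_x-1 .$$

This is negative if $K_y\le K_x$, so a stable C phase requires $\Delta>0$.

Now $N\le\sqrt M$. Abrikosov's trial function gives $bM\ge a^2(1-H/H_{c2})^2/4b\beta_A$, with $\beta_A=1.15960$. Substituting both bounds shows that the C phase can be stable only if

$$1-\frac{H}{H_{c2}}\le\sqrt{\beta_A}\,\frac{\delta(1+r)}{4r+\delta(1+r)}.\tag{3}$$

For $K_y=2K_x$ and $r=1/2$ this gives $H^*>0.53H_{c2}$. For small $\Delta$ the transition lies within $O(\Delta)$ of $H_{c2}$. The expansion about the lowest Landau level is then controlled, and this is the limit I treat.

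Measure lengths in units of the magnetic length $l$ and quadratic coefficients in units of $\sqrt{K_xK_z}/l^2$. In their lowest levels $u$ and $v$ have quadratic coefficients $-a_1$ and $-a_2$, with $a_1\simeq1-H/H_{c2}$ and $a_1-a_2\simeq\Delta$.

Choose area-preserving coordinates $(X,Y)$ in which the lattice is hexagonal, with rows along $X$. A component with stiffnesses proportional to $(e^s,e^{-s})$ has the lowest-level functions

$$\psi_t\propto\sum_j\exp\left[\tfrac{i\pi}2j^2+2\pi ijt+ijdX-\tfrac12e^s(Y-jd)^2\right],\qquad d^2=\pi\sqrt3,\tag{4}$$

normalized to $\langle|\psi_t|^2\rangle=1$. The shortest reciprocal vectors have length $g=2\pi/d$. Put $c=g^2/2=2\pi/\sqrt3$ and $q=e^{-c}$.

The function $\psi_t$ is the magnetic translate $\psi_k=\mathcal T_k\psi_0$ with quasimomentum $k=tg\hat Y$. For general $k$ and $k'$, Gaussian integration shows that $\psi_k\bar\psi_{k'}$ has Fourier components

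$$\sigma_G\exp\left[-\tfrac14(e^sQ_X^2+e^{-s}Q_Y^2)+\tfrac i2(k+k')\wedge G\right]\quad\text{at }Q=G+k-k'.\tag{5}$$

Here $G$ is a reciprocal vector, and $\sigma_G=\pm1$ depends only on $G$. Abrikosov's relation [11] holds for each component, so the varying part of $h$ is proportional to $\sqrt{K_x}|u|^2+\sqrt{K_y}|v|^2$.

Let $s_1$ and $s_2$ be the values of $s$ for $u$ and $v$. Then $s_1$ is the strain away from the C-phase shape. Since $\tan\alpha_L=Q_z/Q_x$ for an off-axis spot, undoing the change of coordinates gives

$$\begin{aligned}X\parallel x:&\quad s_2=s_1+\Delta,\quad \delta\ln\tan\alpha_L=-s_1,\\ X\parallel z:&\quad s_2=s_1-\Delta,\quad \delta\ln\tan\alpha_L=+s_1.\end{aligned}\tag{6}$$

As in Ref. [4], I take the C phase to be the hexagonal lattice. Thus $u=\sqrt{N_1}\psi_0$, with $N_1=a_1/2b\beta_A$. A strain changes $\beta_A$ by $\chi s_1^2/2$, where

$$\chi=\sum_G\left(\tfrac18G^4-\tfrac12G^2\right)e^{-G^2/2}=0.4765 .$$

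The cell shape is independent of field, the six first-shell spots are equally bright, and Eq. (2) leaves the orientation free.

I now turn to the B phase. The part of Eq. (2) quadratic in $v$ couples only $k$ and $-k$. Its lower eigenvalue is $-a_2+2\beta_1N_1U(k)$, where

$$U=\Theta-r|\Gamma|,\qquad\Theta=\langle|\psi_0|^2|\psi_k|^2\rangle,\qquad\Gamma=\langle\bar\psi_0^2\psi_k\psi_{-k}\rangle .$$

The transition occurs at

$$a_2/a_1=\nu\equiv\frac{\min_kU}{(1+r)\beta_A}.\tag{7}$$

At zeroth order in $\Delta$, Eq. (5) gives the sums familiar from Eilenberger's fluctuation spectrum [12]:

$$\Theta=\sum_Ge^{-G^2/2}\cos(k\wedge G),\qquad\Gamma=\sum_Ge^{-|k+G|^2/2+ik\wedge G}.\tag{8}$$

*For $r\ge1/7$, every minimum of $U$ lies on a line through the origin along a shortest reciprocal vector.*

To prove this, write $k=g\rho e^{i\theta}$ and $G=g\omega$ as complex numbers, with $\theta=0$ on such a line. In the first zone $\rho^2\le1/3$. Sixfold symmetry gives

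$$|\Gamma|=e^{-c\rho^2}|F(\rho e^{i\theta})|,\qquad F(z)=\sum_\omega e^{-c|\omega|^2-2cz\bar\omega}=\sum_{j\ge0}F_jz^{6j}.$$

The coefficients are real, with $F_0=\beta_A$, $F_1=31.727$ and

$$|F_j|\le\Phi_j\equiv\frac{(2c)^{6j}}{(6j)!}\sum_\omega|\omega|^{6j}e^{-c|\omega|^2}.$$

Summation gives $\Phi_2<11.3$ and $\Phi_3<1.6$. For larger $j$, use $x^{3j}e^{-cx/2}\le(6j/ce)^{3j}$, the bound $\sum_{\omega\ne0}e^{-c|\omega|^2/2}<1.01$, and Stirling's inequality. They give $\Phi_j<32$ for $j\ge4$. Throughout the zone, therefore,

$$\sum_{j\ge2}j^2\Phi_j\rho^{6j-6}<1.73,\qquad\sum_{j\ge0}|F_j|\rho^{6j}<2.36 .$$

Put $\Omega=\rho^6(1-\cos6\theta)$. Since $1-\cos jx\le j^2(1-\cos x)$,

$$\begin{aligned}F(\rho)^2-|F(\rho e^{i\theta})|^2&=2\sum_{j>i}F_iF_j\rho^{6(i+j)}[1-\cos6(j-i)\theta]\\&\ge2\Omega\,(F_0F_1-1.73\times2.36).\end{aligned}$$

Dividing by $|F(\rho)|+|F(\rho e^{i\theta})|<4.72$ yields

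$$|\Gamma(\rho,0)|-|\Gamma(\rho,\theta)|\ge13.8\,e^{-c\rho^2}\Omega .$$

For $\Theta$, the Bessel expansion of the cosine gives

$$\Theta(\rho,0)-\Theta(\rho,\theta)=2\sum_{j\ge1}(1-\cos6j\theta)\sum_\omega e^{-c|\omega|^2}J_{6j}(2c\rho|\omega|)\cos(6j\arg\omega).$$

In the term with $j=|\omega|=1$, use $J_6(x)\le(x/2)^6e^{-x^2/28}/6!$. This follows from the product formula, since $x<4.2$ is below the first zero. In all other terms use $|J_n(x)|\le(x/2)^n/n!$. The difference is then at most

$$(1.01e^{-1.87\rho^2}+0.022)\,\Omega\le1.9\,e^{-c\rho^2}\Omega .$$

Combining the two bounds,

$$U(\rho,\theta)-U(\rho,0)\ge(13.8r-1.9)\,e^{-c\rho^2}\Omega .\tag{9}$$

The coefficient is positive for $r\ge1/7$, which proves the claim.

On the line $k=tg\hat Y$, I keep both widths $\gamma_i=e^{s_i}$. With $m=G_X/d$, Eq. (5) gives

$$\Theta=\sum_G\cos(2\pi mt)\exp\Big[-\tfrac14\sum_{i=1,2}(\gamma_iG_X^2+G_Y^2/\gamma_i)\Big].\tag{10}$$

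For $\Gamma$, use Eq. (4) and sum over the sum and difference of the row indices. If $t_1+t_2=t_3+t_4$, and the two pairs have widths $\gamma_1$ and $\gamma_2$, then

$$\langle\bar\psi_{t_1}\bar\psi_{t_2}\psi_{t_3}\psi_{t_4}\rangle=P\left(\tfrac{t_1-t_2}2,\tfrac{t_3-t_4}2\right),$$

$$P(\tau,\tau')=\left(\tfrac34\right)^{1/4}\sqrt{\frac{2\gamma_1\gamma_2}{\gamma_1+\gamma_2}}\;\sum_{i=0,1}A_i(\gamma_1,\tau)A_i(\gamma_2,\tau').\tag{11}$$

Here $p=e^{-\pi\sqrt3/2}$ and

$$A_0=\sum_{j\ \rm even}(-1)^{j/2}p^{\gamma j^2/2}\cos2\pi j\tau,\qquad A_1=\sum_{j\ \rm odd}p^{\gamma j^2/2}\cos2\pi j\tau .$$

In particular $\Gamma=P(0,t)$. At $s_1=s_2=0$, in terms of $C=\cos2\pi t$,

$$\begin{aligned}\Theta&=1.053121+0.106395C+0.000079C^2,\\\Gamma&=0.930535+0.245033C-0.015991C^2+0.000018C^3 .\end{aligned}\tag{12}$$

The omitted harmonics and their first two derivatives in $C$ are below $10^{-6}$. Hence $U$ is strictly convex in $C$ and has a unique minimum on $[-1,1]$. Writing a prime for $d/dC$, we have $U'(-1)=0.10624-0.27707r$, which vanishes at $r_1=0.3834$.

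The threshold at $C=1$ is exact. For any lattice with one flux quantum per cell, Poisson summation gives $\sum_G(G^2-1)e^{-G^2/2}=0$. By Eq. (8), the $k^2$ term of $|\Gamma|$ is then

$$\tfrac12\sum_G\left[(k\cdot G)^2-(k\wedge G)^2-k^2\right]e^{-G^2/2}=-\sum_G(k\wedge G)^2e^{-G^2/2}.\tag{13}$$

This is twice the $k^2$ term of $\Theta$, so $U'(1)$ is proportional to $1-2r$. There are thus three regimes:

- For $1/7\le r\le r_1$, the minimum is at $t=1/2$ and the lattices are *shifted* by half a period.
- For $r_1<r<1/2$, $t$ solves $\Theta'=r\Gamma'$ and falls continuously from $1/2$ to 0. The state is *incommensurate* for generic $r$.
- For $r\ge1/2$, the minimum is at $t=0$ and the components are *locked*.

The mismatch $\Delta$ selects the orientation. Let $U_i=\partial U/\partial s_i$ at $s_1=s_2=0$. Differentiating Eqs. (10) and (11) gives

$$\begin{aligned}U_1&=(1-C)\left[0.09664+0.00042C-r(0.27690+0.00478C+0.00002C^2)\right],\\U_2&=(1-C)\left[0.09664+0.00042C-r(0.18913-0.08280C+0.00022C^2)\right].\end{aligned}\tag{14}$$

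The factor $1-C$ is exact, by hexagonal symmetry at $k=0$. In the shifted state,

$$U_1=U_2=0.5443\,(r_0-r),\qquad r_0=0.3536 .$$

In the incommensurate state, substituting $r=\Theta'/\Gamma'$ gives

$$\begin{aligned}U_2&=(1-C)(0.00356+0.00579C-0.00002C^2)/\Gamma',\\U_1+U_2&=-(1-C)^2(0.00222-0.00003C)/\Gamma' .\end{aligned}\tag{15}$$

The double zero is exact, because Eq. (13) holds for every lattice shape. Here $U_1+U_2<0$ throughout, while $U_2$ changes sign once, at $r_2=0.402$.

Let $\varphi$ be the angle between $X$ and $x$. The mismatch is a traceless tensor and $k$ lies on a mirror line. It therefore adds $\Delta U_2\cos2\varphi$ to $U$ at first order. *The wave vector points along $z$ if $U_2<0$ and along $x$ if $U_2>0$.*

For fixed $r$ other than $r_0$, $r_1$, $r_2$ and $1/2$, the minimum over $k$ and $\varphi$ is nondegenerate when $k\neq0$, so it persists for small $\Delta$. Higher Landau levels also correct $U$ at order $\Delta$. At that order their contribution is independent of $\varphi$ and has hexagonal symmetry, so it only shifts the thresholds.

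Only one pair $\pm k$ is thus critical. The mode is $v=i\sqrt{N_2}\,\psi_t$ for $t=0$ or $1/2$. Otherwise it is

$$v=i\sqrt{N_2/2}\,(e^{i\vartheta}\psi_t+e^{-i\vartheta}\psi_{-t}).$$

To first order in $w=N_2/N_1$, the first component responds in three ways.

First, its mean density changes by $-\nu N_2$.

Second, the lattice is strained. Minimizing $\tfrac12bN_1^2\chi s_1^2+2\beta_1N_1N_2(U_1+U_2)s_1$ gives

$$s_1=-\frac{2(U_1+U_2)}{(1+r)\chi}\,w .\tag{16}$$

Third, in the incommensurate state $u$ acquires a term $A(e^{2i\vartheta}\psi_{2t}+e^{-2i\vartheta}\psi_{-2t})$. By Eq. (11) the source for this term is real, and its energy is

$$4bN_1SA^2+4\beta_1\sqrt{N_1}N_2RA,$$

$$S=2\Theta(2t)+\Gamma(2t)-\beta_A,\qquad R=P(3t/2,t/2)-r\Gamma(t).$$

Hence $\sqrt{N_1}A=-N_2R/[2(1+r)S]$.

Eliminating these three responses leaves

$$\langle f\rangle=\langle f\rangle_C-(a_2-\nu a_1)N_2+b\Lambda N_2^2,$$

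$$\Lambda=\frac{\langle|v|^4\rangle}{N_2^2}-\frac1{(1+r)^2}\left[\frac{U^2}{\beta_A}+\frac{2(U_1+U_2)^2}{\chi}+\frac{R^2}{S}\right].\tag{17}$$

The last term is absent for $t=0$ and $1/2$. At $t=1/4$ the harmonics $\pm2t$ coincide, and it is multiplied by $2\cos^22\vartheta$. The ratio $\langle|v|^4\rangle/N_2^2$ equals $\beta_A$ for $t=0$ and $1/2$, and $\beta_A/2+\Theta(2t)$ for generic $t$.

The coefficient $\Lambda$ is positive in all three regimes:

- In the locked state, $\nu=(1-r)/(1+r)$ and $\Lambda=\beta_A(1-\nu^2)>0$.
- In the shifted state, $U<0.852$ and $|U_2|<0.115$, so $\Lambda>0.5$.
- In the incommensurate state, $U<0.691$, $|U_1+U_2|<0.033$ and $S>1.403$. Also $0<P\le\beta_A$ and $0.256<r\Gamma<0.58$, so $|R|<0.904$. With $\langle|v|^4\rangle\ge N_2^2$, this gives $\Lambda>0.17$ even at $t=1/4$.

The B phase therefore branches off continuously, with

$$1-\frac{H^*}{H_{c2}}=\frac{\Delta}{1-\nu},\qquad w=\frac{\beta_A(1-\nu)}{\Lambda}\,\frac{H^*-H}{H_{c2}-H^*}.\tag{18}$$

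In the locked state Eq. (16) vanishes, and the strain is of order $\Delta$. At $k=0$, $U$ is symmetric in $s_1$ and $s_2$ and is stationary at the hexagonal lattice. To second order, the strain-dependent energy is then

$$\tfrac12\chi\left[bN_1^2s_1^2+bN_2^2s_2^2+\tfrac12(\beta_1-\beta_2)N_1N_2(s_1+s_2)^2\right].$$

Minimizing at fixed $s_2-s_1$ gives, along the whole locked branch,

$$\delta\ln\tan\alpha_L=\Delta\,\frac{w(\nu+w)}{1+2\nu w+w^2},\qquad\nu=\frac{\beta_1-\beta_2}{\beta_1+\beta_2}.\tag{19}$$

The London formula (1) gives $\Delta w/(1+w)$. The two agree at $w=1$, but their slopes at $H^*$ differ by the factor $\nu$.

The weak-coupling value $r=1/2$ needs separate treatment, since $U$ has no $k^2$ term there at $\Delta=0$. With $1-C\simeq\pi^2k^2/c$, Eqs. (12) and (14) give

$$U={\rm const}+0.1191\,\Delta k^2\cos2\varphi+0.0596\,k^4 .\tag{20}$$

Here $\varphi$ is the angle between $k$ and $z$. Sixfold symmetry makes tensors of rank at most four isotropic, so this holds for every lattice orientation. Higher Landau levels add a term of order $\Delta k^2$, which must be included.

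For this term the stiffnesses may be taken equal. Scale the fields so that $2b=1$, and write $\psi=\psi_0$ and $n=|\psi|^2$. Let $\mathcal L=D^2-1$, and let $\Pi$ project out the lowest level. Then

$$u=\sqrt{N_1}\,(\psi-N_1\tilde\psi),\qquad\tilde\psi=\mathcal L^{-1}\Pi(n\psi).$$

Apart from a constant, the operator acting on $v$ is $\mathcal Lv+\zeta(2|u|^2v+u^2\bar v)$, with $\zeta=1/3$. Through order $N_1^2$, its eigenvalue on the branch $v\propto i(\psi_k+\psi_{-k})$ is

$$E=2\zeta N_1U-2\zeta N_1^2\,{\rm Re}\langle\bar{\tilde\psi}W_+\rangle-\zeta^2N_1^2\langle\bar W_-\mathcal L^{-1}\Pi W_-\rangle,$$

$$\begin{aligned}W_+&=(|\psi_k|^2+|\psi_{-k}|^2)\psi-\psi_k\psi_{-k}\bar\psi,\\W_-&=\mathcal T_{-k}(2n\psi_k-\psi^2\bar\psi_{-k})=2|\psi_{-k}|^2\psi-\psi_{-k}^2\bar\psi_{-2k}.\end{aligned}$$

Write $\psi_{\epsilon k}=\psi\exp(\epsilon\mu_1+\epsilon^2\mu_2/2+\dots)$. Through order $k^2$,

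$$W_\pm=n\psi\pm\Xi,\qquad\Xi=n\psi\left[4({\rm Re}\,\mu_1)^2+\bar\mu_2\right].$$

The $k^2$ part of $E$ is isotropic, so $\Xi$ may be averaged over the direction of $k$. The average is $\tfrac12k^2\psi(|\nabla n|^2/n-n)$.

A lowest-level function obeys $\nabla^2\ln n=-2$ away from its zeros, and $\mathcal L(n\psi)=-\psi(\nabla^2n+|\nabla n|^2/n)$. The average of $\Xi$ is therefore $-\tfrac14k^2\mathcal L(n\psi)$. The higher-level contribution to the $k^2$ part of $E$ becomes

$$\tfrac12(\zeta-\zeta^2)N_1^2Jk^2,\qquad J=\langle|\Pi(n\psi)|^2\rangle=\langle n^3\rangle-\beta_A^2 .$$

As a check, this vanishes at $\zeta=1$, the one-component cancellation found numerically by Li and Rosenstein [13]. From Eq. (5),

$$\langle n^3\rangle=3\beta_A-2-12q^{3/2}-36q^{5/2}+18q^3+\dots=1.423,$$

so $J=0.078$. At the transition $N_1=a_1/\beta_A=3\Delta/2\beta_A$. The correction to Eq. (20) is thus $N_1Jk^2/6=0.0169\Delta k^2$, too small to cancel the anisotropic term.

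*At weak coupling an arbitrarily small mismatch makes the instability incommensurate.* Its wave vector lies along $x$, and to leading order

$$k^2l^2=0.43\,\ln(K_y/K_x).\tag{21}$$

At this value of $r$ I have determined only the wave vector.

Equations (6), (16) and (19) give the main result, the change of the opening angle just below $H^*$ to leading order in $\Delta$.

| Range of $r$ | Structure | Axis of $k$ | $w^{-1}\,\delta\ln\tan\alpha_L$ |
|---|---|---|---|
| $1/7\le r<0.354$ | shifted | $x$ | $-4.57(r_0-r)/(1+r)$ |
| $0.354<r<0.383$ | shifted | $z$ | $-4.57(r-r_0)/(1+r)$ |
| $0.383<r<0.402$ | incommensurate | $z$ | $-2\lvert U_1+U_2\rvert/[(1+r)\chi]$ |
| $0.402<r<1/2$ | incommensurate | $x$ | $+2\lvert U_1+U_2\rvert/[(1+r)\chi]$ |
| $r>1/2$ | locked | none | $\Delta(1-r)/(1+r)$ |

The corresponding London value is $+\Delta$ for every $r$.

The intensities follow by inserting the three responses into Eq. (5). Let $I_\parallel$ refer to the two first-shell spots along $k$, and $I_\perp$ to the other four. Relative to the extrapolated C phase,

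$$\delta\ln I_\parallel=2(1-\nu)w+cs_1,\qquad\delta\ln I_\perp=2(C-\nu)w-\tfrac12cs_1 .\tag{22}$$

In the incommensurate state there are also peaks at $Q=G\pm2k$. For $t\ne1/4$, their amplitude relative to a first-shell spot is

$$w\,e^{(g^2-Q^2)/4}\left[\frac12-\frac{R\cos2\pi mt}{(1+r)S}\right].\tag{23}$$

The bounds on $R$ and $S$ show that the bracket never vanishes.

The theory thus makes four predictions for the B phase near $H^*$.

(i) For $r<1/2$, the distortion per unit $w$ stays finite as $K_y\to K_x$. For $r<0.402$, $r\ne r_0$, its sign is opposite to that of Eq. (1).

(ii) In the locked state all six spots have the same kink to leading order, $\delta\ln I=4rw/(1+r)$.

(iii) In the shifted state the first shell splits into two spots and four, with

$$\ln(I_\parallel/I_\perp)=\left[4-24.9\,\frac{r_0-r}{1+r}\right]w .$$

No new peaks appear.

(iv) The incommensurate state has satellites whose intensity grows as $(H^*-H)^2$. Their position measures $r$ through $r=\Theta'/\Gamma'$.

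These results change the comparison with experiment. The fit in Ref. [4] obtains the observed sign of the kink by taking $K_x>K_y$. The argument leading to Eq. (3) shows that the C phase of Eq. (2) is then unstable. With $K_y>K_x$, the table gives the observed sign for $r<0.402$, which covers much of the range suggested by the specific heat. The pattern in Ref. [3] has a pair of first-shell spots along $z$. Both this orientation and the observed sign are obtained for $0.354<r<0.402$.

Ref. [4] prints its quartic ratio as $\beta_1/\beta_2=0.5$, which I read as $r=1/2$. Equation (21) then shows that the locked state assumed there is not the one that appears at small mismatch. The literal value $r=2$ falls in the last row of the table, where the slope again has the sign opposite to Eq. (1).

I do not claim a quantitative fit to the existing data. They were taken at 50 mK, where $H^*$ is a small fraction of $H_{c2}$ and nonlocal effects matter, and the intensity kink of Ref. [2] was not seen in Ref. [3]. The present results are the leading terms for small $\Delta$. The analysis is also local: it gives the branch that leaves the C phase, and does not exclude a first-order jump to a distant state or a return to locking at lower fields.

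Within these limits, the sign discrepancy at $H^*$ is a consequence of assuming phase locking, and is not forced by two-component superconductivity. A measurement of all six first-shell intensities across $H^*$, together with a search for satellites, would distinguish the three structures.

---

[1] R. Joynt and L. Taillefer, Rev. Mod. Phys. **74**, 235 (2002).

[2] U. Yaron *et al.*, Phys. Rev. Lett. **78**, 3185 (1997).

[3] W. J. Gannon *et al.*, New J. Phys. **17**, 023041 (2015); arXiv:1302.4144.

[4] R. Joynt, *Theory of Neutron Diffraction from the Vortex Lattice in UPt₃*, arXiv:cond-mat/9609047.

[5] R. Joynt, Europhys. Lett. **16**, 289 (1991).

[6] A. Garg and D.-C. Chen, Phys. Rev. B **49**, 479 (1994).

[7] I. A. Luk'yanchuk and M. E. Zhitomirsky, Supercond. Rev. **1**, 207 (1995); arXiv:cond-mat/9501091.

[8] E. J. Mueller and T.-L. Ho, Phys. Rev. Lett. **88**, 180403 (2002); S. Luo and J. Wei, arXiv:2610.12203.

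[9] S. B. Chung, D. F. Agterberg and E.-A. Kim, New J. Phys. **11**, 085004 (2009); M. Franz, arXiv:2612.23445.

[10] J. A. Sauls, Adv. Phys. **43**, 113 (1994).

[11] A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).

[12] G. Eilenberger, Phys. Rev. **164**, 628 (1967).

[13] D. Li and B. Rosenstein, Phys. Rev. B **60**, 9704 (1999); arXiv:cond-mat/9902294.
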